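\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\sdp}{\mathsf{SDP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\grow}{grow}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\CAP}{Cap}

\title{\bf Min-Max Graph Partitioning from a Single Semidefinite Program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of dividing an $n$-vertex graph into $k$ equal parts so that the largest edge boundary of a part is as small as possible. Bansal, Feige, Krauthgamer, Makarychev, Nagarajan, Naor, and Schwartz gave an $O_\eps(\sqrt{\log n\log k})$-approximation algorithm with parts of size at most $(2+\eps)n/k$. We give a short, self-contained proof of their theorem. We solve one semidefinite program, round it to a cover of the graph, and merge the sets greedily.

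The proof needs no small-set expansion oracle and no multiplicative weights. It also uses neither orthogonal separators nor the Arora--Rao--Vazirani structure theorem. Their role is taken by a direct application of Gaussian concentration. The same rounding gives the $O_\eps(\sqrt{\log n\log(1/\rho)})$ bicriteria approximation for Small-Set Expansion.
\end{abstract}

\section{Introduction}

In \emph{Min--Max $k$--Partitioning}, the input is a graph $G=(V,E)$ on $n$ vertices with nonnegative edge weights $w$, and an integer $2\le k\le n$. Write $\delta(S)$ for the weight of the edges with exactly one endpoint in $S$; we call this the \emph{cost} of $S$. The task is to split $V$ into $k$ parts of size $n/k$ while minimizing the largest cost of a part. For example, the vertices may be communicating processes that have to be spread evenly over $k$ machines, and the objective is then the traffic at the busiest machine.

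The min-sum version of the problem has an $O(\sqrt{\log n\log k})$ bicriteria approximation, due to Krauthgamer, Naor, and Schwartz~\cite{KNS09}. Bansal et al.~\cite{BFK} obtained the same ratio for the min-max version, through several layers. The structure theorem of Arora, Rao, and Vazirani~\cite{ARV,Lee05} underlies the orthogonal separators of Chlamtac, Makarychev, and Makarychev~\cite{CMM06}. Separators give two algorithms for weighted Small-Set Expansion, and these give an oracle for weighted unbalanced cuts. A multiplicative weights procedure calls the oracle $O(k\log n)$ times to cover the graph uniformly. The cover is then randomly ordered to form a partition, which is repaired by a potential function argument and merged by a lemma on half-integral linear programs.

Later work on related objectives~\cite{AGKSS19,CW21,CJMMS23} keeps the oracle and the multiplicative weights. Chandrasekaran and Wang~\cite{CW21} simplified the last stage for multiway cuts by posimodular uncrossing, but they note that their route loses a factor of $\log n$ for the min-max objective. We construct directly a cover whose total cost is already small, so that this simple uncrossing loses nothing.

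\subsection{Main Results}

We reprove both main theorems of~\cite{BFK} with the same guarantees. The constant in $O_\eps(\cdot)$ depends only on $\eps$.

\begin{theorem}[{\cite{BFK}}]\label{thm:main}
Fix $\eps>0$. A randomized polynomial-time algorithm, given an instance of Min--Max $k$--Partitioning with optimum $\opt$, finds with high probability a partition of $V$ into at most $k$ parts, each of size at most $(2-\frac1k+\eps)\frac nk$ and cost at most $O_\eps(\sqrt{\log n\log k})\cdot\opt$.
\end{theorem}

In \emph{Small-Set Expansion} we are given $\rho\in[1/n,1/2]$ and wish to approximate $\Phi_\rho=\min\{\delta(S)/|S| : 0<|S|\le\rho n\}$.

\begin{theorem}[{\cite{BFK}}]\label{thm:sse}
Fix $\eps>0$. A randomized polynomial-time algorithm finds with high probability a set $S$ with $0<|S|\le(1+\eps)\rho n$ and $\delta(S)/|S|\le O_\eps(\sqrt{\log n\log(1/\rho)})\cdot\Phi_\rho$.
\end{theorem}

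Our proof of Theorem~\ref{thm:main} does not pass through Theorem~\ref{thm:sse}. The only outside tools in either proof are semidefinite programming and the Gaussian concentration inequality.

\subsection{Additional Results and Extensions}

In \emph{Min-Max Multiway Cut}~\cite{ST04} there is no size constraint, but each of the $k$ parts must contain exactly one of $k$ given terminals. A few changes to the proof of Theorem~\ref{thm:main} give the following.

\begin{theorem}[{\cite{BFK}}]\label{thm:mw}
Min-Max Multiway Cut can be approximated within $O(\sqrt{\log n\log k})$ in randomized polynomial time.
\end{theorem}

We do not revisit the other extensions in~\cite{BFK} or its hardness result.

\subsection{Techniques}

\paragraph{One constraint per vertex.}
The relaxations that bound the cost of ``part number $i$'' have integrality gap $\Omega(k)$, as a star shows in the multiway case~\cite{ST04,BFK}. We bound instead, for each vertex $z$, the cost of ``the part containing $z$''. This is a convex condition on the SDP metric, and it provides a cheap ball around every vertex. Consequently, a cluster that lies almost entirely in a small ball can be enlarged to a cheap set. We choose the cheaper of the cluster and its enlargement, which controls the total cost and the maximum cost together. Kalhan, Makarychev, and Zhou~\cite{KMZ19} used cheap sets around individual vertices for a min-max clustering problem with an unrestricted number of parts.

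\paragraph{Lipschitz envelopes.}
To find the clusters we start from the rounding of~\cite{FJ97,KMS98}: draw many Gaussian vectors $g_i$ and assign $u$ to the index that maximizes $\ip{g_i}{\bar u}$. This separates far vectors, but the projections need not be Lipschitz in the SDP metric $d$ with a useful constant. We therefore replace each projection by its Lipschitz envelope $\max_v\{\ip{g_i}{\bar v}-\lambda d(u,v)\}$, as in McShane's extension formula~\cite{McS34}. When $\lambda$ is a large multiple of $\sqrt{\log n}$, the maximizer is close to $\bar u$, so the difference between the envelope and the projection is sharply concentrated. Its typical value may be large, but it is the same for all $i$ and so does not affect the comparison.

Concentration of Gaussian maxima over metric balls also drives the chaining proofs of the structure theorem; see~\cite{ARV,Lee05,Rot16,CNR25}. Here it is used once, with no chaining. In a related spirit, Hajiaghayi~\cite{Haj26} rounds $\ell_2^2$ metrics through entropy-regularized distributions on nearby points. We limit the overlap between clusters by the exponential shifts of~\cite{MPX13,MPVX15}.

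\paragraph{Organization.}
Section~\ref{sec:part} gives the rounding procedure, and Section~\ref{sec:minmax} completes the proof of Theorem~\ref{thm:main}. Sections~\ref{sec:sse} and~\ref{sec:ext} prove Theorems~\ref{thm:sse} and~\ref{thm:mw}. As is customary, we ignore the arbitrarily small errors in solving SDPs and sampling real numbers. Metrics may vanish on distinct points, $w(u,v)=0$ for non-edges, and $0/0$ is read as $0$.

\section{A Partitioning Algorithm for Unit Vectors}\label{sec:part}

Let $V$ be a set of at most $n$ points, equipped with unit vectors $\{\bar v\}_{v\in V}$ and a metric $d$ such that
\begin{equation}\label{eq:dom}
d(u,v)\ \ge\ 1-\ip{\bar u}{\bar v}\ =\ \tfrac12\|\bar u-\bar v\|^2\qquad\text{for all }u,v\in V.
\end{equation}
For parameters $D$ and $\eps$, define the neighborhood of a set $A$ and the cap around a point $u$ by
\[
A^+=\{v\in V: d(v,A)\le 1/D\},\qquad \CAP(u)=\{v\in V:\ip{\bar u}{\bar v}\ge1-\eps\},
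\]
with $\emptyset^+=\emptyset$. We want clusters whose neighborhoods overlap little and are nearly contained in caps.

\begin{theorem}\label{thm:part}
Fix $\eps\in(0,1/2]$. Let $\gamma\in(0,1/2]$, and let $\nu$ be a measure on $V$ with $\nu(V)\le1$. There is a number $D$, with $1/\eps\le D\le O_\eps(\sqrt{\log(n/\gamma)\log(1/\gamma)})$, for which the following holds. In time polynomial in $n/\gamma$ and with probability at least $1-2^{-n}$, one can find a partition $\{P_i\}$ of $V$ into nonempty sets, and points $u_i\in V$, such that
\begin{enumerate}
\item[(a)] $\sum_i\nu(P_i^+)\le 12$;
\item[(b)] for every $i$, the set $J_i=P_i^+\setminus\CAP(u_i)$ satisfies $\nu(J_i)\le\gamma$.
\end{enumerate}
\end{theorem}

We use the Gaussian concentration inequality~\cite[Theorem 5.6]{BLM13}: if $g$ is a standard Gaussian vector and $R$ is $L$-Lipschitz in the Euclidean norm, then
\begin{equation}\label{eq:conc}
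\Pr[R(g)-\E R(g)\ge x]\le e^{-x^2/(2L^2)}\qquad\text{for all }x>0.
\end{equation}

\paragraph{Algorithm.}
Set
\[
\eta=\frac{\eps}{32},\qquad t=\frac{4\sqrt{\ln(1/\gamma)}}{\eta},\qquad m=\lfloor e^{t^2/2}\rfloor,\qquad
\lambda=\frac{\sqrt{8(t^2+\ln n)}}{\eta},\qquad D=\frac{2\lambda t}{\eta}.
\]
Then $D$ is in the stated range, $m$ is polynomial in $1/\gamma$, and $t\ge3/\eta\ge192$. Draw independently standard Gaussian vectors $g_1,\dots,g_m$ and exponential random variables $\xi_1,\dots,\xi_m$ of mean $1$. Put each point $u$ in the set $P_i$ for which the score
\[
F_i(u)=\max_{v\in V}\bigl\{\ip{g_i}{\bar v}-\lambda\, d(u,v)\bigr\}+\frac{\eta}{t}\,\xi_i
\]
is largest. Ties have probability zero.

\paragraph{Analysis.}
By the triangle inequality, each $F_i$ is $\lambda$-Lipschitz with respect to $d$. Moving a distance of at most $1/D$ thus changes $F_i-F_j$ by at most $2\lambda/D=\eta/t$, and so
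\begin{equation}\label{eq:near}
u\in P_i^+\quad\Longrightarrow\quad F_i(u)\ge F_j(u)-\eta/t\ \text{ for all } j.
\end{equation}

\begin{claim}\label{cl:overlap}
For every $u\in V$ we have $\sum_i\Pr[u\in P_i^+]\le e$.
\end{claim}
\begin{proof}
Condition on all the random variables except $\xi_i$. There is a real number $x$ such that, up to ties, $u\in P_i$ exactly when $\xi_i\ge x$. By~\eqref{eq:near}, $u\in P_i^+$ implies $\xi_i\ge x-1$. Since $\Pr[\xi_i\ge x-1]\le e\Pr[\xi_i\ge x]$, we get $\Pr[u\in P_i^+]\le e\Pr[u\in P_i]$. Now sum over $i$.
\end{proof}

The next claim says that the scores follow the projections, up to a shift that does not depend on $i$.

\begin{claim}\label{cl:shift}
For every $u\in V$ there is a deterministic number $c_u$ such that, for each $i$, with probability at least $1-4e^{-t^2}$,
\begin{equation}\label{eq:shift}
|F_i(u)-\ip{g_i}{\bar u}-c_u|\le3\eta t.
\end{equation}
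\end{claim}
\begin{proof}
Let
\[
R(g)=\max\bigl\{\ip{g}{\bar v-\bar u}-\lambda\, d(u,v)\ :\ v\in V,\ \|\bar v-\bar u\|\le\eta\bigr\},\qquad c_u=\E R(g).
\]
The function $R$ is a maximum of $\eta$-Lipschitz functions of $g$, so it is $\eta$-Lipschitz. By~\eqref{eq:conc} applied to $\pm R$, we have $|R(g_i)-c_u|\le2\eta t$ except with probability $2e^{-2t^2}$.

Consider a point $v$ left out of this maximum, so that $r=\|\bar v-\bar u\|>\eta$. By~\eqref{eq:dom}, its term is positive only if $\ip{g_i}{\bar v-\bar u}>\lambda r^2/2$. This has probability at most $e^{-\lambda^2r^2/8}\le e^{-t^2}/n$. The term of $v=u$ is zero. Hence, except with probability $e^{-t^2}$, the omitted points do not affect the maximum, and
\[
F_i(u)=\ip{g_i}{\bar u}+R(g_i)+\eta\xi_i/t.
\]
Finally, $0\le\eta\xi_i/t\le\eta t$ except with probability $e^{-t^2}$.
\end{proof}

Call an ordered pair $(u,v)$ \emph{bad} if $v\notin\CAP(u)$ and some $P_i^+$ contains both $u$ and $v$.

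\begin{claim}\label{cl:far}
Each pair is bad with probability at most $\gamma^2/4$.
\end{claim}
\begin{proof}
Let $v\notin\CAP(u)$. A standard normal variable lies in $[t-2,t-1]$ with probability at least $q=e^{-(t-1)^2/2}/\sqrt{2\pi}$, and $mq\ge e^t/9\ge t^2$. So $\max_j\ip{g_j}{\bar u}\ge t-2$ except with probability $(1-q)^m\le e^{-t^2}$, and likewise for $v$. Also, \eqref{eq:shift} holds at both $u$ and $v$ for all $i$, except with probability $8me^{-t^2}\le8e^{-t^2/2}$.

Suppose that all these events occur and that $u,v\in P_i^+$. By~\eqref{eq:near} and~\eqref{eq:shift}, with $c_u$ cancelling,
\[
\ip{g_i}{\bar u}\ \ge\ \max_j\ip{g_j}{\bar u}-6\eta t-\eta/t\ \ge\ t-3-6\eta t\ \ge\ (1-7\eta)t.
\]
The same holds for $v$, so $\ip{g_i}{\bar u+\bar v}\ge2(1-7\eta)t$. But $\|\bar u+\bar v\|\le\sqrt{4-2\eps}\le2(1-8\eta)$, so this is a deviation of at least $(1+\eta)t$ standard deviations. The probability that it happens for some $i$ is at most $me^{-(1+\eta)^2t^2/2}\le e^{-\eta t^2}$. In total, the pair is bad with probability at most $11e^{-\eta t^2}\le11\gamma^{16}\le\gamma^2/4$.
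\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:part}]
By Claims~\ref{cl:overlap} and~\ref{cl:far} and Markov's inequality, with probability at least $1-e/12-1/4>1/2$ we have both (a) and $\sum_{(u,v)\text{ bad}}\nu(u)\nu(v)\le\gamma^2$. Repeat the algorithm up to $n$ times until this happens, and discard the empty sets. Choose $u_i\in P_i^+$ to minimize $\nu(J_i)$. Then
\[
\nu(J_i)^2\ \le\ \nu(P_i^+)\,\nu(J_i)\ \le\ \sum_{u\in P_i^+}\nu(u)\,\nu\bigl(P_i^+\setminus\CAP(u)\bigr)\ \le\ \gamma^2.\qedhere
\]
\end{proof}

When $V$ is the vertex set of a graph, the usual threshold argument turns neighborhoods into cuts. Define the measure $\vol(A)=\sum_{u\in A}\sum_{v\in V}w(u,v)\,d(u,v)$.

\begin{lemma}\label{lem:grow}
For every $A\subseteq V$ one can find in polynomial time a set $\grow(A)$ with $A\subseteq\grow(A)\subseteq A^+$ and $\delta(\grow(A))\le D\vol(A^+)$.
\end{lemma}
\begin{proof}
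We may assume $A\ne\emptyset$. For $\theta$ uniform in $[0,1/D]$, the set $\{v:d(v,A)\le\theta\}$ cuts an edge $(u,v)$ with probability at most $D\,d(u,v)$, and only if the edge has an endpoint in $A^+$. Take the cheapest of these at most $n$ sets.
\end{proof}

\section{Min-Max Balanced Partitioning}\label{sec:minmax}

Fix $\eps\in(0,1/12]$. Theorem~\ref{thm:main} follows by applying Theorem~\ref{thm:agg} below to the cover from Theorem~\ref{thm:cover}, and rescaling $\eps$.

\subsection{Coverings}\label{sec:cover}

\begin{theorem}\label{thm:cover}
In polynomial time one can find, with high probability, a number $B\le O_\eps(\sqrt{\log n\log k})\cdot\opt$ and a cover $\{S_i\}$ of $V$ by at most $n$ sets such that
\begin{equation}\label{eq:cover}
\max_i|S_i|\le(1+5\eps)\frac nk,\qquad \max_i\delta(S_i)\le B,\qquad \sum_i\delta(S_i)\le kB.
\end{equation}
\end{theorem}

\paragraph{SDP Relaxation.}
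The variables are a number $C$ and unit vectors $\{\bar v\}_{v\in V}$. We require that $d(u,v)=1-\ip{\bar u}{\bar v}$ be a metric with values in $[0,1]$, and we minimize $C$ subject to
\begin{align}
\sum_{v\in V}\bigl(1-d(z,v)\bigr)&\le n/k &&\text{for all } z\in V,\label{sdp:size}\\
\sum_{(u,v)\in E}w(u,v)\,|d(z,u)-d(z,v)|&\le C&&\text{for all } z\in V,\label{sdp:max}\\
\vol(V)&\le kC.\label{sdp:sum}
\end{align}
The absolute values are handled by auxiliary variables. Apart from~\eqref{sdp:max}, this is essentially the min-sum relaxation of~\cite{KNS09}.

To see that it is a relaxation, assign $k$ orthonormal vectors to the parts of an optimal partition. Then $1-d(z,\cdot)$ is the indicator function of the part containing $z$. The three left-hand sides are the size of that part, its cost, and the total cost of all parts. Thus an optimal SDP solution has $C\le\opt$.

\paragraph{Algorithm.}
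Solve the SDP, and apply Theorem~\ref{thm:part} with
\[
\nu(A)=\frac{|A|}{2n}+\frac{\vol(A)}{2kC},\qquad\gamma=\frac{\eps}{2k}.
\]
Here $\nu(V)\le1$ by~\eqref{sdp:sum}, and $D=O_\eps(\sqrt{\log n\log k})$. For each $i$, let $Q_i$ be the cheapest of the balls $\Ball(u_i,r)=\{v:d(u_i,v)\le r\}$ with $r\in[2\eps,3\eps]$. Let $S_i$ be the cheaper of the two sets
\[
S_i'=\grow(P_i)\qquad\text{and}\qquad S_i''=Q_i\cup\grow(P_i\setminus Q_i).
\]
Return the sets $S_i$ and $B=24DC$.

\begin{proof}[Analysis]
Both candidates contain $P_i$, so the sets $S_i$ cover $V$. By (b), the set $J_i=P_i^+\setminus\Ball(u_i,\eps)$ has $|J_i|\le\eps n/k$ and $\vol(J_i)\le\eps C$. Every point outside $Q_i$ is at distance more than $2\eps$ from $u_i$, and $1/D\le\eps$. Hence
\begin{equation}\label{eq:junk}
(P_i\setminus Q_i)^+\subseteq J_i.
\end{equation}

\emph{Size.} We have $S_i'\subseteq P_i^+\subseteq Q_i\cup J_i$, and $S_i''\subseteq Q_i\cup J_i$ by~\eqref{eq:junk}. Constraint~\eqref{sdp:size} at $z=u_i$ gives $(1-3\eps)|Q_i|\le n/k$. So $|Q_i|\le(1+4\eps)n/k$ and $|S_i|\le(1+5\eps)n/k$.

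\emph{Maximum cost.} For $r$ uniform in $[2\eps,3\eps]$, the set $\Ball(u_i,r)$ cuts an edge $(u,v)$ with probability at most $|d(u_i,u)-d(u_i,v)|/\eps$. Thus $\delta(Q_i)\le C/\eps$ by~\eqref{sdp:max}. By Lemma~\ref{lem:grow} and~\eqref{eq:junk},
\[
\delta(S_i)\le\delta(S_i'')\le\delta(Q_i)+D\vol(J_i)\le C/\eps+\eps DC\le B.
\]

\emph{Total cost.} By Lemma~\ref{lem:grow} and (a),
\[
\sum_i\delta(S_i)\le\sum_i\delta(S_i')\le D\sum_i\vol(P_i^+)\le 12D\cdot2kC=kB.\qedhere
\]
\end{proof}

\subsection{Aggregation}\label{sec:agg}

The last step combines two known devices: posimodular uncrossing~\cite{ST04,CE11,CW21} and Graham's list scheduling~\cite{Gra66}.

\begin{theorem}\label{thm:agg}
Given a cover satisfying~\eqref{eq:cover}, one can find in polynomial time a partition of $V$ into at most $k$ parts, each of size at most $(2-\frac1k+7\eps)\frac nk$ and cost at most $3B/\eps$.
\end{theorem}
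\begin{proof}
Checking each edge shows that $\delta(S\setminus S')+\delta(S'\setminus S)\le\delta(S)+\delta(S')$ for all sets $S,S'$. So we can delete $S\cap S'$ from one of the two sets without raising its cost. Do this once for every pair of sets in the cover. The sets only shrink and their union is unchanged, so we obtain a partition that still satisfies~\eqref{eq:cover}.

Give each set $S$ the load $k|S|/n+\eps\,\delta(S)/B$. Each load is at most $1+6\eps$, and the loads sum to at most $(1+\eps)k$. Place the sets one at a time into the currently lightest of $k$ bins. A bin that has just received a set of load $x$ has load at most
\[
\frac{(1+\eps)k-x}{k}+x\ \le\ 2-\frac1k+7\eps\ \le\ 3.
\]
Output the union of the sets in each bin. Both bounds follow, because $\delta$ is subadditive.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Approximation Algorithm for Small Set Expansion}\label{sec:sse}

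We now prove Theorem~\ref{thm:sse}. Again let $\eps\in(0,1/12]$.

\paragraph{SDP Relaxation.}
We use a relaxation from~\cite{BFK}. Minimize $\sum_{(u,v)\in E}w(u,v)\|\bar u-\bar v\|^2$ over vectors $\{\bar v\}_{v\in V}$ such that squared distances form a metric on $\{\bar v\}_{v\in V}\cup\{0\}$, and
\[
\sum_{v}\|\bar v\|^2=1,\qquad \sum_v\ip{\bar z}{\bar v}\le\rho n\|\bar z\|^2\quad\text{for all }z\in V.
\]
Taking $\bar v=|S|^{-1/2}$ on an optimal set $S$ and $\bar v=0$ elsewhere shows that the value $\sdp$ is at most $\Phi_\rho$. The triangle inequalities through the origin give $\ip{\bar u}{\bar v}\ge0$ and $\bigl|\|\bar u\|^2-\|\bar v\|^2\bigr|\le\|\bar u-\bar v\|^2$.

\paragraph{Choosing a Scale.}
For $s>0$ let $U_s=\{v: s\le\|\bar v\|^2<2s\}$. Define a measure on $U_s$ by
\[
a_s(u)=\sum_{v\in U_s}w(u,v)\frac{\|\bar u-\bar v\|^2}{s}+\sum_{v\notin U_s}w(u,v).
\]
A vertex $v$ lies in $U_s$ exactly when $s\in(\|\bar v\|^2/2,\|\bar v\|^2]$, so $\int_0^\infty|U_s|\,ds=1/2$. For an edge $(u,v)$, the intervals of $u$ and $v$ have a symmetric difference of length at most $\frac32\|\bar u-\bar v\|^2$, and the integral of $1/s$ over their intersection is at most $\ln2$. Therefore
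\[
\int_0^\infty a_s(U_s)\,ds\le(2\ln2+\tfrac32)\,\sdp\le3\,\sdp.
\]
Hence some nonempty $U_s$ satisfies $a_s(U_s)\le6\,\sdp\cdot|U_s|$. It suffices to try the right endpoints of the at most $2n$ intervals on which $U_s$ is constant and nonempty. Fix such an $s$, and write $U=U_s$ and $a=a_s$.

\paragraph{Algorithm.}
For $u,v\in U$ put $\hat v=\bar v/\|\bar v\|$ and $d(u,v)=\|\bar u-\bar v\|^2/s$. Condition~\eqref{eq:dom} holds for the unit vectors $\hat v$, since $\|\bar u-\bar v\|^2\ge\|\bar u\|\|\bar v\|\,\|\hat u-\hat v\|^2\ge s\|\hat u-\hat v\|^2$. Apply Theorem~\ref{thm:part} to $U$ with
\[
\nu(A)=\frac{|A|}{2n}+\frac{a(A)}{2a(U)},\qquad \gamma=\frac{\eps\rho}2,
\]
so that $D=O_\eps(\sqrt{\log n\log(1/\rho)})$. Compute $S_i=\grow(P_i)$ in the induced graph $G[U]$, and return the set $S_i$ of least expansion in $G$.

\begin{proof}[Analysis]
Counting separately the edges inside $U$ and the edges leaving $U$ gives $\delta(S_i)\le D\,a(P_i^+)$. By (a), and because the sets $S_i$ cover $U$,
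\[
\sum_i\delta(S_i)\le24D\,a(U)\le144D\cdot\sdp\cdot\sum_i|S_i|.
\]
So the returned set has expansion at most $144D\,\Phi_\rho$.

To bound its size, let $z\in\CAP(u_i)$ have the shortest vector $\bar z$. Every $v\in\CAP(u_i)$ satisfies $\|\hat z-\hat v\|\le2\sqrt{2\eps}$, and hence $\ip{\bar z}{\bar v}\ge(1-4\eps)\|\bar z\|^2$. The SDP constraint at $z$ gives $|\CAP(u_i)|\le\rho n/(1-4\eps)\le(1+6\eps)\rho n$. By (b), $|J_i|\le\eps\rho n$. Thus $|S_i|\le(1+7\eps)\rho n$, and rescaling $\eps$ proves Theorem~\ref{thm:sse}.
\end{proof}

\section{Further Extensions}\label{sec:ext}

\begin{proof}[Proof of Theorem~\ref{thm:mw}]
Let $T$ be the set of $k$ terminals, and let $\eps=1/12$. In Section~\ref{sec:cover}, replace~\eqref{sdp:size} by the constraints $d(x,y)=1$ for distinct $x,y\in T$, and replace the term $|A|/(2n)$ of $\nu$ by $|A\cap T|/(2k)$. The two cost bounds in~\eqref{eq:cover} are unaffected. Now $|J_i\cap T|\le\eps<1$, and $Q_i$ has diameter at most $6\eps<1$. Hence $S_i\subseteq Q_i\cup J_i$ contains at most one terminal.

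Uncross the sets as in Section~\ref{sec:agg}, and use their costs as loads. Put the $k$ sets containing terminals into different bins, and then put each remaining set into the currently lightest bin. The lightest bin always has load at most $B$, so every part has cost at most $2B$.
\end{proof}

\end{document}
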